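# Strongly Solving Deterministic Graphical Games without Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic graphical game is a two-player zero-sum game on a directed graph with $m$ arcs, in which $n$ terminals carry real payoffs. To solve it *strongly* is to find the value of every position and optimal play from all of them. This takes linear time once the payoffs are sorted, and no comparison-based method better than sorting them was known. In 2007, Andersson, Hansen, Miltersen and Sørensen asked whether $O(m)$ comparisons suffice.

We show that sorting can be avoided. We give a deterministic $O(m\sqrt{\log n})$-time algorithm, and a Las Vegas algorithm that makes $O(m+n\log\log n)$ comparisons in expectation. The second bound answers the question affirmatively whenever $m\ge n\log\log n$. In this range, we show that the randomised comparison complexity is exactly $\Theta(\min\{m,n\log n\})$. For sparser games our bound is within a factor $O(\log\log n)$ of optimal, and the question remains open.

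Our starting point is an idea from a recent convex hull algorithm of Aghamolaei et al.: guess where an element lies, and charge each wrong guess to a part of the input that can be discarded. In games, the graph itself supplies the guesses.

## 1 Introduction

The input is a directed graph $G$ with $m$ arcs, whose vertices are called *positions*. Among them are $n$ *terminals*, each with a real payoff and no outgoing arc. Every other position belongs to one of two players, Max and Min, and has an outgoing arc. The players move a token along the arcs, and the owner of the current position chooses the move. If the token reaches a terminal, Min pays its payoff to Max. Infinite play pays $0$.

Washburn [20] called these *deterministic graphical games*. They are Condon's simple stochastic games [6] with arbitrary payoffs and no chance moves. Every position $v$ has a value $\mathrm{val}(v)$, and both players have positional strategies that are optimal from all positions at once.

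Acyclic games are solved in linear time by backward induction. Games with cycles are solved in linear time by retrograde analysis [6, 19], provided that the payoffs are sorted. This gives the *sorting method*, which takes $O(m+n\log n)$ time and $O(n\log n)$ comparisons [3].

**Weak solutions.** A *weak solution* gives the value and optimal strategies for one starting position. Paterson observed that $O(n)$ comparisons suffice for this, and Andersson, Hansen, Miltersen and Sørensen [3] gave an $O(m\log^* m)$-time algorithm. Chechik, Kaplan, Thorup, Zamir and Zwick [5] claimed a linear-time algorithm, to which Gorbachev [14] recently gave a counterexample. The algorithms in [3] search for a single value and discard every payoff that is far from it. This does not help when all values are wanted.

**Further related work: bottleneck paths.** Bottleneck paths in directed graphs are a special case in which only one player makes real choices. Gabow and Tarjan [13] compute a bottleneck $s$–$t$ path in $O(m\log^* m)$ time. For one source and all destinations, Duan, Lyu, Wu and Xie [7] obtain $O(m\sqrt{\log m})$ expected time. Sorting has since been avoided for directed shortest paths as well; see, e.g., [8, 9, 15]. None of these algorithms treats two-player games.

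**Strong solutions.** A *strong solution* gives all values, together with strategies that are optimal from every position. Andersson et al. [3] note that they have no better bound for this task than the sorting method, in time or in comparisons. To our knowledge, none has appeared since. They also show that $\Omega(n\log n)$ comparisons may be needed, but their hard game has $\Theta(n\log n)$ arcs. This led them to the following question.

**Problem 1** (Open problem from [3]). *Can every deterministic graphical game with $m$ arcs be strongly solved with $O(m)$ comparisons?*

The sorting method achieves this only for $m=\Omega(n\log n)$.

**Contribution.** We give three algorithms that compute strong solutions.

| Algorithm | Time | Comparisons |
|---|---|---|
| Sorting method [3] | $O(m+n\log n)$ | $O(n\log n)$ |
| Theorem 6 (deterministic) | $O(m\sqrt{\log n})$ | $O(m\sqrt{\log n})$ |
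| Theorem 13 (deterministic) | polynomial | $O(m\log\log n)$ |
| Theorem 10 (Las Vegas) | exponential | $O(m+n\log\log n)$ expected |

Theorem 10 is our main result. It solves Problem 1 for all $m\ge n\log\log n$, and Theorem 11 gives a matching lower bound. We do not solve Problem 1 for $m=o(n\log\log n)$. For $m=O(n)$, we reduce the number of comparisons from $O(n\log n)$ to $O(n\log\log n)$, and the time to $O(n\sqrt{\log n})$.

Our approach comes from Aghamolaei, Buchin, Chan, Conradi, van der Hoog, Keikha, Phillips and Raichel [1]. They compute a planar convex hull under the promise that its vertices appear in sorted order. They distribute the points into slabs by guessing that each point lies where the preceding ones do. A wrong guess exposes a *bad pair*, one of whose points will be pruned, and the pruned point pays for a binary search.

We observe that games have bad pairs without any promise. List the terminals along a tour of the graph. If two consecutive terminals lie in different slabs, then some arc between them is useless and will be deleted.

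This observation gives Theorem 6. Its accounting is also close to that of Duan et al. [7], who group vertices along a spanning tree and charge searches to removed edges. For Theorem 10 we stop paying for bad pairs one at a time. We show that everything the algorithm needs to learn has a short description, and we let all possible descriptions vote on each guess. The voting combines Fredman's method for sorting a restricted set of permutations [11] with the "specialists" technique from online learning [12].

## 2 Preliminaries

We write $p(y)$ for the payoff of a terminal $y$. Algorithms access payoffs only by comparing them with each other or with $0$, and they report a nonzero value by naming a terminal. As in [3], we break ties consistently, so that nonzero payoffs are distinct. We assume that no position is isolated, so there are $O(m)$ positions and $n\le m$. Connectivity always ignores the directions of arcs. Logarithms are binary, and $\log\log n$ is taken to be at least $1$.

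**Defining positive games.** We use the following facts.

**Lemma 1** ([3]).

*(a) The signs of all values can be computed in $O(m)$ time with $O(n)$ comparisons.*

*(b) Deleting an arc whose endpoints have different values changes no value.*

*(c) Given all values, a strong solution can be computed in $O(m)$ time with $O(n)$ comparisons.*

A game is *positive* if all its values are positive. By (a) and (b), we can separate the positions of positive, zero and negative value. The negative part becomes positive when we exchange the players and negate the payoffs. By (c), it thus suffices to compute the values of a connected positive game.

For $t>0$, let $A(t)$ be the smallest set of positions that contains

- every terminal $y$ with $p(y)\ge t$,
- every Max-position with a successor in $A(t)$, and
- every Min-position with all its successors in $A(t)$.

These are the positions from which Max can force a payoff of at least $t$. Hence $v\in A(t)$ if and only if $\mathrm{val}(v)\ge t$. Recall also that the value of a Max-position is the largest value of its successors, and that of a Min-position is the smallest.

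**Extra results: bottleneck paths.** Our bounds carry over to single-source bottleneck paths in directed graphs. We give the reduction in Appendix A.

**Slabs and clusters.** A set $L$ of payoffs, which we call *thresholds*, cuts $[0,\infty)$ into *slabs* of the form $[t,t')$. An *interval* is a union of consecutive slabs. For an interval $I$, let $G[I]$ be the subgraph induced by the positions whose value lies in $I$. A *cluster* of $I$ is a connected component of $G[I]$.

**Lemma 2.** *Let $G$ be a positive game.*

*(a) Every cluster is a positive game in which each position has the same value as in $G$.*

*(b) Given the sorted set $L$ and the slab of every payoff, we can compute the clusters of all slabs in $O(m)$ time without comparisons.*

*Proof.* (a) Every non-terminal has a successor of the same value, so $G[I]$ is a game. Fix a positive $t\in I$, and let $A'(t)$ be the analogue of $A(t)$ in $G[I]$. We claim that a position $v$ of $G[I]$ lies in $A'(t)$ if and only if it lies in $A(t)$. This is clear for terminals.

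Suppose that $v\in A(t)$, and use induction on the order in which positions enter $A(t)$. A Max-position $v$ has a successor that entered earlier. Its value lies between $t$ and $\mathrm{val}(v)$, so it belongs to $G[I]$ and hence to $A'(t)$. For a Min-position $v$, all successors entered earlier, so those in $G[I]$ belong to $A'(t)$. In both cases $v\in A'(t)$.

Conversely, suppose that $v\in A'(t)$, and use induction on the order of entry into $A'(t)$. A Max-position $v$ has a successor in $A(t)$. For a Min-position $v$, the successors in $G[I]$ belong to $A(t)$. Any other successor has value at least $\mathrm{val}(v)$ and outside $I$, hence larger than $t$. In both cases $v\in A(t)$.

Let $\mathrm{val}'(v)$ be the value of $v$ in $G[I]$. Taking $t=\mathrm{val}(v)$ gives $\mathrm{val}'(v)\ge\mathrm{val}(v)>0$. So $\mathrm{val}'(v)$ is a payoff in $I$, and taking $t=\mathrm{val}'(v)$ gives equality. Different components of $G[I]$ do not interact.

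(b) This is retrograde analysis. We grow $A(t)$ while $t$ runs through $L$ in decreasing order. For each Min-position, we count the successors that have not yet entered. Each arc is inspected once, and the moment at which a position enters determines its slab. Positions that never enter lie in the lowest slab. A graph search then finds the clusters. ∎

If $L$ contains all payoffs, then each slab holds at most one payoff, and Lemma 2(b) is the sorting method.

**Defining $L$-bad pairs.** Let $G$ be connected. Choose a spanning tree and a closed walk that traverses each of its edges twice. A *tour order* lists each terminal at one of the moments at which the walk visits it. An arc is *$L$-cut* if the values of its endpoints lie in different slabs.

**Definition 3.** Two terminals form an *$L$-bad pair* if they are consecutive in the tour order and their payoffs lie in different slabs.

**Lemma 4.** *If there are $z$ $L$-bad pairs, then at least $z/2$ arcs are $L$-cut.*

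*Proof.* The value of a terminal is its payoff. So between the two terminals of a bad pair, the walk traverses an $L$-cut arc. Different pairs use different portions of the walk, and the walk traverses each arc at most twice. ∎

An $L$-cut arc belongs to no cluster of a slab, so it disappears when we recurse on these clusters. It plays the role of the pruned point in [1].

## 3 Warm up: A deterministic $O(m\sqrt{\log n})$-time algorithm

We distribute the terminals into $O(b)$ slabs, compute the clusters, and recurse. A binary search for each terminal would cost $O(n\log b)$ per level of recursion, which adds up to the cost of sorting. Following [1], we instead create the slabs during a single scan, and search only when we meet a bad pair.

**Lemma 5.** *Given $n$ terminals in tour order and an integer $b\ge4$, we can compute a sorted set $L$ and the slab of every payoff, such that each slab holds at most $\max\{1,2n/b\}$ payoffs. This takes $O(n+z\log b)$ time, where $z$ is the number of $L$-bad pairs.*

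*Proof.* Let $q=\max\{1,\lfloor n/b\rfloor\}$. We start with $L=\emptyset$ and insert the terminals in tour order. We keep the slabs in a balanced search tree. Each slab lists its terminals, and each inserted terminal points to its slab.

The first terminal goes into the only slab. For each later terminal $y$, we distinguish two cases.

- Case 1: $p(y)$ lies in the current slab of the preceding terminal. We detect this with two comparisons and insert $y$ there.
- Case 2: otherwise, we find the slab of $p(y)$ in the search tree and insert $y$ there.

Whenever a slab reaches $2q$ terminals, we select its $(q+1)$-st smallest payoff in $O(q)$ time [4] and add it to $L$. This splits the slab into two slabs with $q$ terminals each.

Every slab ends with at most $2q-1\le\max\{1,2n/b\}$ terminals, and with at least $q$. So there are at most $n/q\le2b$ slabs. Each operation on the search tree therefore takes $O(\log b)$ time, and all selections take $O(n)$ time in total.

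It remains to count the operations on the search tree. Since $L$ only grows, each occurrence of Case 2 exposes a pair that is bad for the final $L$. Moreover, the $|L|+1$ final slabs are all nonempty, so $|L|\le z$. Thus there are at most $z$ searches and at most $z$ insertions. ∎

**Algorithm 1.** A deterministic algorithm for all values.

*Input:* a connected positive game $G$ and a fixed parameter $b$. *Output:* all values.

1. If $G$ has only one terminal, report it for every position and return.
2. Compute a tour order, and apply Lemma 5 to obtain $L$.
3. Compute the clusters of all slabs by Lemma 2(b).
4. Recurse on each cluster.

**Theorem 6.** *A deterministic graphical game with $m$ arcs and $n\ge2$ terminals can be strongly solved in $O(m\sqrt{\log n})$ deterministic time.*

*Proof.* By Lemma 1, it suffices to analyse Algorithm 1. It is correct by Lemma 2(a).

A call with $m'$ arcs and $z$ bad pairs spends $O(m'+z\log b)$ time outside the recursion. This includes the time for those clusters that have a single terminal. By Lemma 4, at least $z/2$ of its arcs appear in no recursive call. So the terms $z\log b$ sum to $O(m\log b)$ over all calls.

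Calls at the same depth work on disjoint subgraphs. A call with $n'$ terminals passes at most $\max\{1,2n'/b\}$ terminals to each recursive call, so the depth is $O(1+\log n/\log b)$. The total time is therefore

$$O\!\left(m+m\,\frac{\log n}{\log b}+m\log b\right).$$

We choose $\log b=\lceil\sqrt{\log n}\,\rceil+1$. ∎

## 4 A randomised algorithm with $O(m+n\log\log n)$ comparisons

Algorithm 1 loses in two places. It touches every terminal on every level, and it pays $O(\log b)$ for each bad pair. Both losses come from the way it guesses: it consults one neighbour, and it learns nothing from its mistakes.

We now fix a single fine set of slabs. We locate each terminal only until its cluster has become small, and then we sort that cluster. We will show that the intervals at which the terminals stop can be described with $O(m+n\log\log n)$ bits. The difficulty is to find these intervals with that many comparisons, since we do not know in advance how far each terminal must be located. We isolate this task as a subproblem with a promise.

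A *box* $J$ assigns an interval $J_y$ to each terminal $y$.

**Problem 2** (guided location). *The input consists of $n$ terminals, a sorted set $L$ of thresholds, and a finite family $\mathcal H$ of boxes. We are promised that some unknown box $J^*\in\mathcal H$ satisfies $p(y)\in J^*_y$ for all $y$.*

*For each terminal we maintain an interval $I_y\ni p(y)$, initially $[0,\infty)$. We receive a sequence of adaptively chosen* requests*. Each request names a terminal $y$ with $I_y\not\subseteq J^*_y$. We answer it by comparing $p(y)$ with a threshold in the interior of $I_y$, and shrinking $I_y$ accordingly.*

*The task is to answer in such a way that there can be only few requests.*

**Lemma 7.** *There is a deterministic strategy for Problem 2 under which there are at most $6n+2\log|\mathcal H|$ requests.*

*Proof.* Every box in $\mathcal H$ has a weight, initially $1$. Consider a request for $y$, and let $I_y=[a,a')$. A box $J$ *votes* for the lower endpoint of $J_y$ if that endpoint lies in $(a,a')$. Otherwise, it votes for the upper endpoint if that one lies in $(a,a')$. If neither does, it abstains. Every vote is a threshold in $L$.

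The box $J^*$ never abstains. Indeed, let $J^*_y=[c,c')$. Since $I_y\not\subseteq J^*_y$, we have $c>a$ or $c'<a'$. In the first case $a<c\le p(y)<a'$. In the second case $a\le p(y)<c'<a'$.

Let $t$ be a weighted median of the votes. That is, the votes that are at most $t$ carry at least half of the voting weight, and so do the votes that are at least $t$. We compare $p(y)$ with $t$, so that $I_y$ becomes $[a,t)$ or $[t,a')$. A voting box *loses* if its vote is not in the interior of the new $I_y$. By the choice of $t$, the losers carry at least half of the voting weight.

We multiply the weight of each loser by $1/2$, and the weight of each other voter by $3/2$. Abstaining boxes keep their weight. The total weight does not increase, so it is always at most $|\mathcal H|$.

Whenever $J^*$ loses on $y$, one endpoint of $J^*_y$ leaves the interior of $I_y$ for good. So $J^*$ loses at most $2n$ times in total. After $Q$ requests, its weight is at least $(3/2)^Q\,3^{-2n}$. Hence

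$$Q\le\frac{\log|\mathcal H|+2n\log3}{\log(3/2)}\le 2\log|\mathcal H|+6n. \qquad ∎$$

We now define the box that our algorithm will look for. Let $G$ be a connected positive game, let $L$ be any set of its payoffs, and put $h=\lceil\log(n+1)\rceil$. Let $\mathcal T$ be a balanced binary tree whose leaves are the slabs in sorted order. It has depth at most $h$ and fewer than $2^{h+1}$ nodes. For a node $\nu$, let $I(\nu)$ be the union of the slabs below it.

**Definition 8.** A *large cluster at $\nu$* is a cluster of $I(\nu)$ with more than $h$ terminals, where $\nu$ is an inner node of $\mathcal T$. For a terminal $y$, follow the path from the root to the slab of $p(y)$. The *stop node* $\sigma(y)$ is the first node on this path at which $y$ is not in a large cluster. We define the box $J^*$ by $J^*_y=I(\sigma(y))$.

A cluster at a node is contained in a cluster at its parent. So the large clusters that contain a given position form a nested chain, whose nodes form a path from the root.

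Writing down each stop node separately could take $\Theta(n\log n)$ bits. The next lemma saves most of these by passing the information along the arcs of the game.

**Lemma 9.** *There is a family $\mathcal H$ of boxes, depending only on the graph of $G$ and on $\mathcal T$, such that $J^*\in\mathcal H$ and $\log|\mathcal H|=O(m+n\log\log n)$.*

*Proof.* We put the box that assigns $[0,\infty)$ to every terminal into $\mathcal H$. This covers the case in which $G$ is not a large cluster at the root. From now on, assume that it is one.

Call a large cluster at $\nu$ *minimal* if it contains no large cluster at a child of $\nu$. If two large clusters at different nodes share a position, they belong to the same chain, and the higher one is not minimal. So the minimal clusters are pairwise disjoint. Each has more than $h$ terminals, so there are fewer than $n/h$ of them.

We construct a forest $F$ from arcs of $G$, and we label each of its trees with a node of $\mathcal T$. We process the large clusters in order of decreasing depth. Let $K$ be a large cluster at $\nu$.

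- Case 1: $K$ is minimal. Then no position of $K$ is in $F$ yet. We add a spanning tree of $K$ to $F$ and label it $\nu$.
- Case 2: $K$ is not minimal. Then some positions of $K$ are already in $F$, namely those of the large clusters at the children of $\nu$. Since $K$ is connected, we can add its remaining positions one at a time. Each is joined by one arc to a position of $K$ that is already in $F$.

Trees never merge, and labels never change. By induction, once $K$ has been processed, every position of $K$ lies in a tree whose label is $\nu$ or a descendant of $\nu$. At the end, $F$ contains every position and has one tree for each minimal cluster.

Consider a terminal $y$. It lies in a large cluster at the parent of $\sigma(y)$. So this parent is an ancestor of the label of the tree containing $y$, or equal to that label. The label and the depth of $\sigma(y)$ thus determine the parent, and one more bit determines $\sigma(y)$.

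It follows that $J^*$ can be decoded from:

1. the set of arcs in $F$, using $m$ bits;
2. the labels of the trees, in a fixed order, using at most $(n/h)(h+1)\le2n$ bits;
3. the depth of $\sigma(y)$ and one more bit for each terminal $y$, using $n(\lceil\log h\rceil+1)$ bits.

Decoding needs only the graph and $\mathcal T$. We add to $\mathcal H$ every box that can be decoded from a description of this form. ∎

Our algorithm discovers the large clusters from the root downwards. Inside a large cluster, it knows that no terminal has reached its stop node. This is exactly what a request in Problem 2 requires.

**Algorithm 2.** A randomised algorithm for all values.

*Input:* a connected positive game $G$ with $n$ terminals. *Output:* all values.

1. Put each payoff into $L$ independently with probability $1/h$. Sort $L$ and build $\mathcal T$.
2. Start the strategy of Lemma 7 with the family $\mathcal H$ of Lemma 9.
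3. Call Refine(root, $G$).

*Procedure* Refine($\nu$, $K$), where $K$ is a cluster of $I(\nu)$:

4. If $\nu$ is a leaf or $K$ has at most $h$ terminals, solve $K$ by the sorting method and return.
5. Let $t$ be the threshold that separates the two children of $\nu$.
6. For each terminal $y$ of $K$: while $t$ lies in the interior of $I_y$, issue a request for $y$.
7. Apply Lemma 2(b) to $K$ with the single threshold $t$.
8. For each resulting cluster $K'$, call Refine($\nu'$, $K'$), where $\nu'$ is the child of $\nu$ on the same side of $t$ as $K'$.

The intervals $I_y$ and the weights of the boxes are shared by all calls. One request can move a terminal down many levels of $\mathcal T$, in which case Line 6 costs nothing for that terminal on those levels.

**Theorem 10.** *There is a randomised algorithm that always computes a strong solution of a deterministic graphical game with $m$ arcs and $n$ terminals, and makes $O(m+n\log\log n)$ comparisons in expectation.*

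*Proof.* By Lemma 1, it suffices to analyse Algorithm 2.

We first check that every request in Line 6 is allowed. There, $K$ is a large cluster at $\nu$. So for each terminal $y$ of $K$, the node $\sigma(y)$ is a proper descendant of $\nu$. Hence $t$ is not in the interior of $J^*_y$. A request is issued only when $t$ is in the interior of $I_y$, and then $I_y\not\subseteq J^*_y$.

After Line 6, we know on which side of $t$ each payoff of $K$ lies. By Lemma 2(a), the values in $K$ are those in $G$. So Line 7 finds exactly the clusters at the children of $\nu$ that are contained in $K$. Every position eventually reaches Line 4, and by Lemma 2(a) it receives its correct value there.

Comparisons are made only in Lines 1, 4 and 6. Line 1 makes $O(|L|\log n)$ of them, which is $O(n)$ in expectation. By Lemmas 7 and 9, Line 6 makes $O(m+n\log\log n)$ over all calls, for every choice of $L$.

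For Line 4, let $s(y)$ be the number of payoffs in the slab of $p(y)$. The cluster in which $y$ is sorted has at most $\max\{h,s(y)\}$ terminals. So Line 4 makes

$$O\Big(\sum_y\big(1+\log h+\log s(y)\big)\Big)$$

comparisons in total. In the sorted order of the payoffs, the expected distance from $p(y)$ to the next threshold is at most $h$ in either direction. Thus $\mathbb E[s(y)]\le2h$, and $\mathbb E[\log s(y)]\le\log(2h)$ by concavity. Line 4 therefore makes $O(n\log\log n)$ comparisons in expectation. ∎

**Remarks.** Problem 1 counts only comparisons, and Algorithm 2 uses this freedom: it keeps a weight for each of exponentially many boxes. Randomness is used only in Line 1. In Appendix A we obtain a deterministic polynomial-time algorithm, at the price of $O(m\log\log n)$ comparisons. For $m=O(n)$, the two bounds agree.

The term $n\log\log n$ arises twice, once from sorting the final clusters and once from the depths of the stop nodes in Lemma 9. We do not know whether it is necessary.

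## 5 Lower Bounds

We now show that Theorem 10 and the sorting method together are optimal unless the game is very sparse. Andersson et al. [3] turn a sorting network into a game. We apply their construction to many small networks.

**Computational model.** An algorithm is a randomised comparison tree that may depend on the graph. It must always be correct, and its cost is its expected number of comparisons on the worst input.

**Theorem 11.** *Let $m\ge n\ge2$. Strongly solving games with $n$ terminals and at most $m$ arcs requires $\Omega(\min\{m,n\log n\})$ comparisons.*

*Proof.* Ajtai, Komlós and Szemerédi [2] show that there is a constant $c$ such that, for every $k\ge2$, some sorting network on $k$ inputs has at most $ck\log k$ comparators.

If $m<(4c+1)n$, take one Max-position with an arc to every terminal. Finding its value requires $n-1=\Omega(m)$ comparisons.

Otherwise, let
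$$k=\min\big\{n,\ \lfloor2^{(m-n)/(4cn)}\rfloor\big\}\ge2.$$
Form $\lfloor n/k\rfloor$ groups of $k$ terminals, and build a sorting network on each group. Replace each comparator by a Max-position and a Min-position, both with arcs to the two inputs of the comparator. This uses at most $4cn\log k\le m-n$ arcs. Attach any remaining terminals to one extra Max-position.

The values at the outputs of a network name the terminals of its group in sorted order. Give the terminals distinct positive payoffs in uniformly random order. Then the output determines one of $(k!)^{\lfloor n/k\rfloor}$ equally likely outcomes. The expected number of comparisons is thus at least
$$\lfloor n/k\rfloor\log k!=\Omega(n\log k)=\Omega(\min\{m,n\log n\}). \qquad ∎$$

**Answer to Problem 1 for $m\ge n\log\log n$.** In this range, Theorem 10 gives $O(m)$ comparisons. The sorting method always gives $O(n\log n)$. Together with Theorem 11, this yields the following.

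**Corollary 12.** *For all $m\ge n\log\log n$, the randomised comparison complexity of strongly solving deterministic graphical games with $n$ terminals and at most $m$ arcs is $\Theta(\min\{m,n\log n\})$.*

For smaller $m$, the complexity lies between $\Omega(m)$ and $O(n\log\log n)$.

## A Polynomial-Time Algorithms and Bottleneck Paths

A single threshold per round suffices if we can find its bad pairs without looking at every terminal.

**Theorem 13.** *A deterministic graphical game with $m$ arcs and $n$ terminals can be strongly solved in deterministic polynomial time with $O(m\log\log n)$ comparisons.*

*Proof.* By Lemma 1, we may assume that the game is positive. Fix $h=\lceil\log(n+1)\rceil$. We repeatedly delete cut arcs, and we call the current connected components *parts*. By Lemma 2(a), the parts between rounds are positive games with the original values.

*Chunks.* For each part we maintain a tour order, divided into *chunks* of between $h$ and $2h$ consecutive terminals. A part with fewer than $h$ terminals has at most one chunk. Each chunk is stored at the leaves of a 2–3 tree [10], in which every node records the smallest and largest payoff below it. Building these trees takes $O(n)$ comparisons.

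Splitting a tour order, or concatenating two, takes $O(1)$ splits and joins of such trees. This includes restoring the chunk sizes, and it costs $O(\log h)$ comparisons.

Deleting an arc outside the spanning tree changes nothing. To delete a tree arc, we cut the tree, and we reconnect it by another arc if possible. Finding that arc needs no comparisons. Cutting and linking each change the tour by $O(1)$ splits and concatenations [16, 18]. So each deleted arc costs $O(\log h)$ comparisons.

*A round.* Parts with fewer than $16h$ terminals are solved by the sorting method, with $O(n\log h)$ comparisons in total. Now consider a part with $n'\ge16h$ terminals and $k\le n'/h$ chunks. Let $t$ be a weighted median of the chunk minima, where each chunk is weighted by its size. We find $t$ with $O(k)$ comparisons [17]. Let $z$ be the number of $\{t\}$-bad pairs.

To determine the side of every payoff, we descend each 2–3 tree. We stop at any node whose minimum is at least $t$ or whose maximum is less than $t$. Every node that we open has a bad pair below it, and each bad pair lies below $O(\log h)$ nodes. So this takes $O(k+z\log h)$ comparisons.

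We then apply Lemma 2(b) and delete all $\{t\}$-cut arcs. By Lemma 4, there are at least $z/2$ of them, and we charge the term $z\log h$ to these arcs.

*Paying for the term $O(k)$.* The chunks with minimum at least $t$ hold at least $n'/2$ terminals. So at most $n'/2$ payoffs are less than $t$.

The chunks with minimum at most $t$ also hold at least $n'/2$ terminals. One of these chunks has minimum $t$, and at most $z$ contain a bad pair. All the others lie entirely below $t$. So at least $n'/2-2h(z+1)$ payoffs are less than $t$.

- Case 1: $z+1\le n'/(8h)$. Then every new part has at most $3n'/4$ terminals. We charge $O(1/h)$ to each of the $n'$ terminals. A terminal is charged in this way $O(\log n)$ times, so these charges sum to $O(n)$.
- Case 2: $z+1>n'/(8h)$. Since $n'\ge16h$, we have $z>n'/(16h)\ge k/16$. We charge $O(k)$ to the deleted arcs.

The total is $O((m+n)\log h)=O(m\log\log n)$ comparisons. In both cases the round deletes an arc. So there are at most $m$ rounds, and each takes polynomial time. ∎

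**Corollary 14.** *Consider a directed graph with $m$ edges and positive real capacities. The bottleneck capacities from a source $s$ to all vertices can be computed deterministically in $O(m\sqrt{\log m})$ time. They can also be computed deterministically in polynomial time with $O(m\log\log m)$ comparisons.*

*Proof.* We use a standard encoding; see [14] for a reduction in the single-pair case. Remove all vertices that are not reachable from $s$. Make $s$ a terminal whose payoff is the largest capacity, and make every other vertex a Max-position.

For each edge $e=(u,v)$ with $v\ne s$, create a Min-position that is entered by an arc from $v$. It has one arc to $u$, and one arc to a new terminal whose payoff is the capacity of $e$.

By the definition of $A(t)$, a vertex $v\ne s$ lies in $A(t)$ if and only if some path from $s$ to $v$ has all capacities at least $t$. So $\mathrm{val}(v)$ is the bottleneck capacity of $v$. The game has $O(m)$ arcs and terminals, and Theorems 6 and 13 apply. ∎
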